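\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\data{\mathrm{data}}
\def\ev{\mathrm{ev}}
\def\CC{\mathsf{C}}
\def\Loc{\mathsf{Loc}}
\def\Sol{\mathfrak{Sol}}
\def\PP{\mathfrak{P}}
\def\DD{\mathfrak{D}}
\def\mm{\mathfrak{m}}
\def\NN{\mathcal{N}}
\def\sk{\vspace{2mm}}

\title{Local covariance and an obstruction to quantization\\
for non-linear scalar fields in the Cahiers topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini and Schenkel associated to the equation $\square\Phi+\rho(\Phi)=0$ on a globally
hyperbolic spacetime a Poisson algebra in the Cahiers topos. We prove that, for every smooth $\rho$
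and in every dimension, these algebras form a functor which satisfies Einstein causality. This functor
satisfies all axioms of locally covariant field theory if and only if ordinary smooth solutions never
blow up. The axioms hold for the sine-Gordon model in spacetime dimension at most $10$ and for all
defocusing polynomial interactions up to and including the energy-critical degree. We also show that,
in spacetime dimension at least $2$, none of these Poisson algebras admits a deformation quantization
in the Cahiers topos, unless it is zero. The obstruction occurs at order $\hbar^2$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:intro}Introduction and summary}
In the locally covariant approach to field theory \cite{BFV}, a theory is a functor from the category
$\Loc$ of globally hyperbolic spacetimes to a category of algebras, which for a classical theory are
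Poisson algebras. It is subject to three axioms:
1.)~\emph{Isotony:} every embedding of spacetimes induces a monomorphism.
2.)~\emph{Einstein causality:} observables from causally disjoint regions have zero bracket.
3.)~\emph{Time-slice:} an embedding whose image contains a Cauchy surface induces an isomorphism.
For linear equations the axioms follow from the theory of Green's operators. For non-linear
equations the solution space need not be a manifold, and already the definition of the
algebras requires some care.
\sk

Benini and Schenkel \cite{BS} gave such a definition for the equation
\begin{equation}\label{eqn:EOM}
\square\Phi+\rho(\Phi)=0~,
\end{equation}
where $\rho:\bbR\to\bbR$ is any smooth function. Their main result \cite[Theorem 2]{BS} is that, for each
spacetime $M$, the pairs formed by a function on the solution space and a spacelike compact Hamiltonian
vector field constitute a Poisson algebra $\PP(M)$ in the Cahiers topos $\CC$. In \cite[Section 8]{BS} they leave
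open whether $M\mapsto\PP(M)$ is a functor, whether it satisfies the axioms, and whether the
linearized and non-linear Cauchy problems are well-posed in $\CC$. Their motivation is
the deformation quantization of such Poisson algebras.
\sk

We address these questions for all $\rho$ and all spacetime dimensions $m$. Let us call
$\rho$ \emph{globally regular} (in dimension $m$) if on every $M$ in $\Loc$ all ordinary smooth Cauchy data
have a smooth solution on the whole of $M$. Our results are the following.
\begin{itemize}
\item Without any hypothesis on $\rho$, the linearized Cauchy problem is well-posed in $\CC$,
Hamiltonian vector fields are unique, and $\PP$ is a functor satisfying Einstein causality
(Theorems \ref{theo:Cauchy} and \ref{theo:functor}).
\item The functor $\PP$ satisfies all three axioms \emph{if and only if} $\rho$ is globally regular. This is also
equivalent to the time-slice axiom alone, and to well-posedness of the Cauchy problem in $\CC$
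(Theorem \ref{theo:main}).
\item The axioms hold for the sine-Gordon model if $m\leq10$, for $\Phi^4$-theory if $m\leq5$ and for
$\Phi^6$-theory if $m\leq4$. For $m\leq3$ we determine all polynomials $\rho$ for which they hold
(Theorem \ref{theo:examples}).
\item If $m\geq2$ and \eqref{eqn:EOM} has a solution on $M$, then $\PP(M)$ has no star product in $\CC$,
even modulo $\hbar^3$ (Theorem \ref{theo:nogo}).
\end{itemize}

For linear fields the axioms go back to \cite{Dimock,BFV,BGP}, and our proof of functoriality adapts
the construction used there. The time-slice axiom is also known in perturbation theory \cite{CF}
and for non-polynomial observables of free fields \cite{HRV}. For non-linear equations,
Brunetti, Fredenhagen and Ribeiro \cite{BFR} study the Peierls bracket by means of the linearized
dynamics; see \cite{HRV} for a correction concerning the class of functionals. Closest in aim to our work is
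that of Khavkine \cite{Khavkine1}, who derives generalized versions of the axioms for quasilinear
theories while treating the infinite-dimensional geometry formally. Giotopoulos and Sati \cite{GS}
develop Lagrangian field theory in (thickened) smooth sets, with the identification of solutions and initial data
entering as a hypothesis. We are not aware of an earlier necessary and sufficient condition for the axioms.
\sk

The estimates behind our examples are adaptations of known methods. The dimension range for
bounded interactions is the one of Brenner and von Wahl on Minkowski spacetime \cite{BvW}, see also \cite{Tao}.
In the energy-critical cases we follow Grillakis and Shatah--Struwe \cite{Grillakis,ShSt}; a
time-dependent variable-coefficient version of the quintic equation was treated by Zhou and Lai \cite{ZL}.
As for quantization, it is familiar that the Moyal formula diverges on local functionals.
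Moreover, there are non-quantizable Poisson algebras \cite{Mathieu}, and Kontsevich formality fails
in infinite dimensions \cite{Shoikhet}. Theorem \ref{theo:nogo} concerns the canonical bracket of a field theory
and excludes every star product in $\CC$, whether or not it is given by differential operators.
\sk

Section \ref{sec:prelim} collects notation and standard facts. Section \ref{sec:Cauchy} treats the
Cauchy problems, Section \ref{sec:functor} functoriality and causality, and Section \ref{sec:axioms} the
other two axioms. The examples are in Section \ref{sec:examples} and the obstruction to quantization is in
Section \ref{sec:nogo}. Section \ref{sec:conclusion} states what remains open.
Appendix \ref{app:regularity} contains the estimates for the examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:prelim}Preliminaries}
We fix a dimension $m\geq1$, a smooth function $\rho$ and a primitive $V$ of $\rho$.

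\paragraph{Spacetimes:}
The objects of $\Loc$ are the second countable, oriented and time-oriented globally hyperbolic
$m$-manifolds. The signature is $(+,-,\dots,-)$ and $\square=\nabla^\mu\nabla_\mu$. We regard a morphism
$f:M\to M'$ as the inclusion of an open subset with $J^\pm_{M'}(z)\cap M=J^\pm_M(z)$ for all $z\in M$.
Such a subset is causally convex, because a causal curve in $M'$ with endpoints in $M$ meets $M$
in a set which is both relatively open and compact. Conversely, every causally convex open subset defines a morphism.
\sk

Cauchy surfaces are smooth and spacelike. Each $M$ has a smooth time function whose level sets are Cauchy
surfaces \cite{BeSa}. We call $f$ a \emph{Cauchy morphism} if every inextendible timelike curve in $M'$ meets $M$.
By causal convexity such a curve meets $M$ in a single inextendible curve of $M$, so that every Cauchy
surface of $M$ is one of $M'$. These are therefore the morphisms in the time-slice axiom.
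\sk

For a Cauchy surface $\Sigma$ and a compact set $K\subseteq M$ we write $J(K)=J^+(K)\cup J^-(K)$ and
\begin{equation}
\Lambda(K):=\big(J^-(K)\cap J^+(\Sigma)\big)\cup\big(J^+(K)\cap J^-(\Sigma)\big)~.
\end{equation}
The set $\Lambda(K)$ is compact and the causal relation is closed \cite[Appendix A.5]{BGP}. Hence every
neighborhood of $\Lambda(z)$ contains $\Lambda(z')$ for all $z'$ near $z$. Note also that
$\Lambda(z')\subseteq\Lambda(z)$ for $z'\in\Lambda(z)$. The Cauchy data of $\Phi$ are
$\data(\Phi)=(\Phi|_\Sigma,\partial_n\Phi|_\Sigma)$, where $n$ is the future unit normal.

\paragraph{Wave equations:}
Let $Q\in C^\infty(M)$. We use the following facts, see \cite[Section 3.2]{BGP} for the first two
(a partition of unity removes the support restrictions made there) and \cite[Section 23.2]{Hormander} for the third.
\begin{itemize}
\item[(L1)] For $h\in C^\infty(M)$ and $c\in C^\infty(\Sigma)^2$ there is a unique $\Psi\in C^\infty(M)$ with
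$(\square+Q)\Psi=h$ and $\data(\Psi)=c$. It depends continuously on $(h,c)$.
\item[(L2)] If $h$ vanishes on a neighborhood of $\Lambda(z)$ and $c$ on a neighborhood of $\Lambda(z)\cap\Sigma$,
then $\Psi$ vanishes on a neighborhood of $\Lambda(z)$ which depends only on these two.
\item[(L3)] For $c=0$ and integers $k\geq0$, the map $h\mapsto\Psi$ extends continuously to
$H^k_{\mathrm{c}}(M)\to H^{k+1}_{\mathrm{loc}}(M)$.
\end{itemize}
The difference of two smooth solutions of a semilinear equation $\square\Phi+G(\,\cdot\,,\Phi)=0$
solves a linear one. After inserting a cutoff, (L2) therefore yields \emph{local uniqueness}: two solutions
defined near $\Lambda(z)$, with the same data near $\Lambda(z)\cap\Sigma$, agree near $\Lambda(z)$.
We also use the standard local existence theorem in $H^k$ \cite[Chapter I]{Sogge}.
\sk

Given $c\in C^\infty(\Sigma)^2$, let $\Omega(c)$ be the set of $z\in M$ such that \eqref{eqn:EOM} has a smooth solution
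near $\Lambda(z)$ whose data equal $c$ near $\Lambda(z)\cap\Sigma$. This set is open, contains $\Sigma$, and contains
$\Lambda(z)$ whenever it contains $z$. So it is causally convex, and $\Omega(c)\to M$ is a Cauchy morphism.
By local uniqueness the local solutions glue to a solution on $\Omega(c)$. We put
\begin{equation}
S(M,\Sigma):=\big\{c\in C^\infty(\Sigma)^2\,:\,\Omega(c)=M\big\}~,
\end{equation}
which is the set of data of smooth solutions on $M$. We call $M$ \emph{regular} if $S(M,\Sigma)=C^\infty(\Sigma)^2$
for every $\Sigma$. Thus $\rho$ is globally regular if all objects of $\Loc$ are regular.

\paragraph{The Poisson algebras:}
We use the notation of \cite{BS}. The Cahiers topos $\CC$ consists of the sheaves on formal manifolds
$t=N\times\ell W$, where $N$ is a manifold and $W=\bbR\oplus I$ is a Weil algebra with nilpotent ideal $I$.
We have $R(t)=C^\infty(N)\otimes W$ and $R^M(t)=C^\infty(N\times M)\otimes W$. Elements decompose as
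$\Phi=\underline{\Phi}+\widehat{\Phi}$ according to $W=\bbR\oplus I$, and smooth functions act on them by Taylor
expansion in $\widehat\Phi$. The set $\Sol(M)(t)$ consists of the solutions of \eqref{eqn:EOM} in $R^M(t)$.
Solutions of type $t=\{\ast\}$ are called \emph{ordinary}.
\sk

A tangent vector at $\Phi\in\Sol(M)(t)$ is an element $\Psi\in R^M(t)$ with
\begin{equation}
P_\Phi\Psi:=\square\Psi+\rho'(\Phi)\,\Psi=0~.
\end{equation}
It is \emph{spacelike compact} if, locally in $N$, it is supported in $J(K)$ for some compact $K\subseteq M$.
This defines $T_{\mathrm{sc}}\Sol(M)\subseteq T\Sol(M)$. If one of two tangent vectors at $\Phi$ is spacelike
compact, then
\begin{equation}\label{eqn:omega}
\omega_M(\Psi,\Psi')=\int_\Sigma\big(\Psi\,\partial_n\Psi'-\Psi'\,\partial_n\Psi\big)\in R(t)
\end{equation}
is defined and independent of $\Sigma$.
\sk

A generalized point $F\in R^{\Sol(M)}(t)$ assigns to each morphism $t'\to t$ and each $\Phi\in\Sol(M)(t')$
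an element $F(\Phi)\in R(t')$, naturally in $t'$. We suppress the morphism from the notation.
Similarly, a vector field $v$ of type $t$ assigns tangent vectors $v(\Phi)$. The differential is defined by
$F(\Phi+\epsilon\Psi)=F(\Phi)+\epsilon\,\dd F_\Phi(\Psi)$, where $\epsilon^2=0$. The set $\PP(M)(t)$ consists of the
pairs $(F,v)$ with $v$ spacelike compact and
\begin{equation}\label{eqn:Hamglobal}
\dd F_\Phi\big(w(\Phi)\big)=\omega_M\big(v(\Phi),w(\Phi)\big)
\end{equation}
for all vector fields $w$ of any type $t'\to t$ and all $\Phi$. By \cite[Theorem 2]{BS}, $\PP(M)$ is a Poisson
algebra in $\CC$ with the operations
\begin{equation}\label{eqn:operations}
(F,v)\,(F',v')=(FF',\,Fv'+F'v)~,\qquad
\big\{(F,v),(F',v')\big\}=\big(\dd F'(v),\,[v,v']\big)~.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Cauchy}Cauchy problems in the Cahiers topos}
Fix $M$ and $\Sigma$. Let $\DD:=R^\Sigma\times R^\Sigma$ be the space of data, and let $\DD_{\mathrm{c}}\subseteq\DD$
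be the subsheaf of data which, locally in $N$, are supported in a compact subset of $\Sigma$. In this section we
reduce the Cauchy problems for generalized points to the ordinary ones.

\paragraph{Smooth dependence on parameters:}
Let $G\in C^\infty(N\times M\times\bbR)$ and $c\in C^\infty(N\times\Sigma)^2$, and consider for $x\in N$ the problem
\begin{equation}\label{eqn:parameter}
\square\Phi_x+G(x,\,\cdot\,,\Phi_x)=0~,\qquad\data(\Phi_x)=c_x~.
\end{equation}
We claim the following stability property.
\begin{itemize}
\item[(S)] Suppose that \eqref{eqn:parameter} has a solution $\Phi_0\in C^\infty(M)$ for $x=x_0$, and let $L\subseteq M$ be
compact. Then there are a neighborhood $U$ of $x_0$ and $\Phi\in C^\infty(U\times M)$ such that each $\Phi_x$ has data $c_x$
and solves the equation near $L$.
\end{itemize}
To prove it, put $Q:=\partial_uG(x_0,\,\cdot\,,\Phi_0)$ and
\[
\widetilde G(x,\,\cdot\,,u):=G(x,\,\cdot\,,\Phi_0+u)-G(x_0,\,\cdot\,,\Phi_0)-Qu~.
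\]
Let $\mathcal{S}$ be the solution operator of $\square+Q$ with zero data, and let $\Xi_x$ solve $(\square+Q)\Xi_x=0$
with data $c_x-c_{x_0}$. By (L1), $x\mapsto\Xi_x$ is a smooth map into $C^\infty(M)$. Choose
$\chi\in C^\infty_{\mathrm{c}}(M)$ equal to $1$ near $L$. The function $\Phi_x=\Phi_0+\Xi_x+\mathcal{S}h_x$ has the required
data and solves the equation near $L$, provided that $h=h_x$ satisfies
\begin{equation}\label{eqn:fixedpoint}
h+\chi\,\widetilde G\big(x,\,\cdot\,,\Xi_x+\mathcal{S}h\big)=0~.
\end{equation}
Let $H^k_\chi$ be the Hilbert space of $H^k$-functions supported in $\operatorname{supp}\chi$. For $k>m/2$,
composition with a smooth function is a smooth operation on $H^k$. So by (L3) the left-hand side of
\eqref{eqn:fixedpoint} is a smooth map $N\times H^k_\chi\to H^k_\chi$. At $(x_0,0)$ it vanishes and its derivative in $h$ is the
identity. The implicit function theorem provides a smooth solution $h:U\to H^k_\chi$.
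Since $\mathcal{S}$ gains a derivative, \eqref{eqn:fixedpoint} shows that $h$ is also smooth as a map to $H^{k+1}_\chi$,
on the same $U$. By induction it is smooth as a map to $C^\infty(M)$, and (S) follows.
\sk

In particular, \emph{if \eqref{eqn:parameter} has a solution $\Phi_x\in C^\infty(M)$ for every $x$, then this family is
smooth on $N\times M$}. Indeed, for compact $K$ it agrees on $U\times K$, by local uniqueness, with the family
provided by (S) for $L=\Lambda(K)$.

\paragraph{The linearized problem:}
Let $Q\in R^M(t)$. Applying the last statement to $G=\underline{Q}\,u-h$, and working with components in a basis
of $W$, we see that
\[
(\square+\underline{Q},\,\data):R^M(t)\longrightarrow R^M(t)\times\DD(t)
\]
is a $W$-linear bijection. Since $I$ is nilpotent, $(\square+Q,\data)$ is bijective too, and its inverse is a finite
Neumann series in $\widehat Q$. Property (L2) holds for each term of the series and hence for the sum.
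By uniqueness, the solution commutes with pullback along morphisms $t'\to t$.
\sk

By (L2), a solution of the homogeneous equation with data supported in a compact set $K\subseteq\Sigma$ is supported
in $J(K)$. Conversely, $J(K)\cap\Sigma$ is compact for every compact $K\subseteq M$. Taking $Q=\rho'(\Phi)$,
we find that $\Phi+\epsilon\Psi\mapsto(\Phi,\data(\Psi))$ defines isomorphisms
\begin{equation}\label{eqn:trivialization}
T\Sol(M)\simeq\Sol(M)\times\DD~,\qquad T_{\mathrm{sc}}\Sol(M)\simeq\Sol(M)\times\DD_{\mathrm{c}}~.
\end{equation}
The first of these is what \cite{BS} call well-posedness of the linearized Cauchy problem.

\paragraph{The non-linear problem:}
If $c\in\DD(t)$ is the datum of a solution, then $\underline{c}_x\in S(M,\Sigma)$ for all $x\in N$.
Assume conversely that this condition holds. The ordinary solutions with data $\underline{c}_x$ are unique and form a smooth
family $\underline\Phi$. Thus the Cauchy problem has exactly one solution modulo $I$. Suppose that $\Phi$ is the unique
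solution modulo $I^j$, where $j\geq1$. For $\Psi\in C^\infty(N\times M)\otimes I^j$ we have
\[
\square(\Phi+\Psi)+\rho(\Phi+\Psi)\equiv\square\Phi+\rho(\Phi)+P_{\underline\Phi}\Psi\pmod{I^{j+1}}~.
\]
By the linear theory there is, modulo $I^{j+1}$, exactly one such $\Psi$ for which $\Phi+\Psi$ satisfies the equation
and the initial condition modulo $I^{j+1}$. The induction ends because $I$ is nilpotent. This proves

\begin{theo}\label{theo:Cauchy}
For every $\rho$ and every $M$ in $\Loc$, the linearized Cauchy problem is well-posed in $\CC$. The morphism
$\data:\Sol(M)\to\DD$ is a monomorphism, and it identifies
\begin{equation}\label{eqn:Soldata}
\Sol(M)(t)\simeq\big\{c\in\DD(t)\,:\,\underline{c}_x\in S(M,\Sigma)\text{ for all }x\in N\big\}~.
\end{equation}
In particular, the Cauchy problem on $M$ is well-posed in $\CC$, i.e.\ $\data$ is an isomorphism for every $\Sigma$,
if and only if $M$ is regular.
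\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:functor}Functoriality and Einstein causality}
A morphism $f:M\to M'$ gives a restriction morphism $\Sol(f):\Sol(M')\to\Sol(M)$, along which functions can be
pulled back. We show that this operation preserves the existence of Hamiltonian vector fields. Only
linear equations have to be solved, so no hypothesis on $\rho$ is needed.

\paragraph{Uniqueness of Hamiltonian vector fields:}
By \eqref{eqn:trivialization}, every tangent vector $\Psi$ of type $t'$ is a value of a vector field of type $t'$, namely
the one with constant data $\data(\Psi)$. Hence \eqref{eqn:Hamglobal} is equivalent to
\begin{equation}\label{eqn:Ham}
\dd F_\Phi(\Psi)=\omega_M\big(v(\Phi),\Psi\big)\qquad\text{for all $\Phi$ and all tangent vectors $\Psi$ at $\Phi$}~.
\end{equation}
As the data of $\Psi$ are arbitrary, \eqref{eqn:omega} shows that the right-hand side determines the data of $v(\Phi)$,
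and thus $v(\Phi)$ itself. So $\PP(M)\to R^{\Sol(M)}$ is a monomorphism. From now on we write $F$ for $(F,v_F)$
and call it an \emph{observable}.

\paragraph{Green's operators:}
Let $\Phi\in\Sol(M)(t)$ and let $h\in R^M(t)$ be supported in $N\times K$, with $K$ compact. Solve
$P_\Phi\Psi=h$ with zero data on a Cauchy surface in the past, respectively future, of $K$. By (L2) this gives solutions
$E^\pm_\Phi h$ supported in $J^\pm(K)$, and they are the only solutions with these supports.
Then $E_\Phi h:=E^-_\Phi h-E^+_\Phi h$ is a spacelike compact tangent vector. For every tangent vector $\Psi'$ at $\Phi$,
the current $\Psi'\,\nabla E_\Phi^+h-(E_\Phi^+h)\,\nabla\Psi'$ has divergence $h\Psi'$. Integration over the past of a Cauchy
surface which lies in the future of $K$ yields
\begin{equation}\label{eqn:Green}
\omega_M(E_\Phi h,\Psi')=\int_Mh\,\Psi'~.
\end{equation}
Locally in $N$, every spacelike compact tangent vector $\Psi$ has the form $E_\Phi h$. To see this, take a smooth function
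$\chi$ of the time function which is $1$ at early times and $0$ at late times. Then $h=P_\Phi(\chi\Psi)$ has compact
support, $E^-_\Phi h=\chi\Psi$ and $E^+_\Phi h=(\chi-1)\Psi$.
\sk

In particular, the differential of an observable is locally of the form $\dd F_\Phi(\Psi)=\int_Mh_F\Psi$, where $h_F$ is
smooth and compactly supported and $v_F(\Phi)=E_\Phi h_F$. By \eqref{eqn:operations},
\begin{equation}\label{eqn:Peierls}
\{F,F'\}(\Phi)=\int_Mh_{F'}\,E_\Phi h_F~,
\end{equation}
which is the Peierls formula; compare \cite{Khavkine2}.

\paragraph{Pushforward of tangent vectors:}
Let $f:M\to M'$ be a morphism, $\Phi'\in\Sol(M')(t)$ and $\Phi=\Phi'|_M$. For each spacelike compact tangent
vector $\Psi$ at $\Phi$ there is a unique spacelike compact tangent vector $f_\ast\Psi$ at $\Phi'$ such that
\begin{equation}\label{eqn:push}
\omega_{M'}(f_\ast\Psi,\Psi')=\omega_M(\Psi,\Psi'|_M)\qquad\text{for all tangent vectors $\Psi'$ at $\Phi'$}~.
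\end{equation}
Uniqueness follows as for \eqref{eqn:Ham}. For existence, write $\Psi=E_\Phi h$ locally in $N$, extend $h$ by zero
and set $f_\ast\Psi:=E_{\Phi'}h$. By \eqref{eqn:Green}, both sides of \eqref{eqn:push} equal $\int_Mh\Psi'$. The local
definitions glue by uniqueness, and the result is natural in $t$ because the Green's operators are.
The restriction of $E^\pm_{\Phi'}h$ to $M$ is supported in $J^\pm_{M'}(K)\cap M=J^\pm_M(K)$, so it equals $E^\pm_\Phi h$. Hence
\begin{equation}\label{eqn:pushsupport}
(f_\ast\Psi)|_M=\Psi~,\qquad(f_\ast\Psi)|_{O}=0\quad\text{for every open $O\subseteq M'$ causally disjoint from $M$}~.
\end{equation}

\paragraph{The functor $\PP$:}
For $F\in\PP(M)(t)$ define $(\PP(f)F)(\Phi'):=F(\Phi'|_M)$. By \eqref{eqn:Ham} and \eqref{eqn:push},
\[
\dd(\PP(f)F)_{\Phi'}(\Psi')=\dd F_{\Phi}(\Psi'|_M)=\omega_{M'}\big(f_\ast v_F(\Phi),\Psi'\big)~.
\]
So $\PP(f)F$ is an observable, with Hamiltonian vector field $\Phi'\mapsto f_\ast v_F(\Phi'|_M)$. Thus $\PP$ is a subfunctor
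of the algebra-valued functor $R^{\Sol(-)}$. For two morphisms $f_i:M_i\to M'$ and $F_i\in\PP(M_i)(t)$,
\eqref{eqn:operations} gives
\[
\big\{\PP(f_1)F_1,\PP(f_2)F_2\big\}(\Phi')
=(\dd F_2)_{\Phi'|_{M_2}}\Big(\big(f_{1\ast}v_{F_1}(\Phi'|_{M_1})\big)\big|_{M_2}\Big)~.
\]
By \eqref{eqn:pushsupport}, this equals $\{F_1,F_2\}(\Phi'|_{M_1})$ if $f_1=f_2$, and it vanishes if $M_1$ and $M_2$ are
causally disjoint. We have shown

\begin{theo}\label{theo:functor}
For every smooth $\rho$ and every $m$, the algebra $\PP(M)$ is a subobject of $R^{\Sol(M)}$ and its bracket is given by
\eqref{eqn:Peierls}. Restriction of solutions makes $\PP$ a functor from $\Loc$ to the category of Poisson algebras
in $\CC$. This functor satisfies Einstein causality.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:axioms}Time-slice axiom and isotony}
The other two axioms depend on the non-linear dynamics. We first construct observables which detect
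blow-up, and then show that blow-up is the only obstruction.

\paragraph{Observables defined by Cauchy data:}
Write $c=(\phi,\pi)$. Suppose that $F:\DD\to R$ has a differential of the form
$\int_\Sigma(a\,\delta\phi+b\,\delta\pi)$, where $(a,b):\DD\to\DD_{\mathrm{c}}$. By \eqref{eqn:omega} and
\eqref{eqn:trivialization}, $F$ defines an observable whose Hamiltonian vector field has data $(b,-a)$.
After integration by parts, this applies to
\begin{equation}\label{eqn:Ak}
A_k(c):=\sum_{j=0}^k\int_\Sigma\chi\,\big|\nabla^j(c-c_0)\big|^2~,
\end{equation}
for any $c_0\in C^\infty(\Sigma)^2$ and $0\leq\chi\in C^\infty_{\mathrm{c}}(\Sigma)$.
\sk

Next, let $F\in\PP(M)(\{\ast\})$, and let $\beta$ be smooth on an open subset of $\bbR$ which contains the values of $F$ on all
ordinary solutions. By naturality, $\underline{F(\Phi)}(x)=F(\underline\Phi_x)$ for every $\Phi\in\Sol(M)(t)$.
So $\beta(F)$ is defined on all generalized points by Taylor expansion. It is an observable with Hamiltonian
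vector field $\beta'(F)\,v_F$.

\paragraph{Cauchy morphisms:}
Let $f:M\to M'$ be a Cauchy morphism and $\Sigma$ a Cauchy surface of $M$, hence of $M'$. We have
$S(M',\Sigma)\subseteq S(M,\Sigma)$, with equality if and only if every ordinary solution on $M$ extends to $M'$.
\sk

If equality holds, then $\Sol(f)$ is an isomorphism by \eqref{eqn:Soldata}. By \eqref{eqn:trivialization} and
\eqref{eqn:omega} it identifies the spacelike compact tangent bundles and the forms $\omega_M$ and $\omega_{M'}$.
Hence $\PP(f)$ is an isomorphism.
\sk

Suppose instead that $\Phi_0$ is an ordinary solution on $M$ whose datum $c_0$ is not in $S(M',\Sigma)$.
Form $\Omega(c_0)$ in $M'$ and pick $z\in M'\setminus\Omega(c_0)$. No solution on $M'$ has data which agree with $c_0$ near
the compact set $\Lambda(z)\cap\Sigma$. Choose $\chi$ positive on this set and consider the observable
$A_0$ on $M$ given by \eqref{eqn:Ak}. It vanishes at $\Phi_0$, so it is not invertible. On the other hand,
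$\PP(f)A_0$ is strictly positive on every ordinary solution on $M'$. Taking $\beta(u)=1/u$ on $(0,\infty)$, we see that
$\PP(f)A_0$ is invertible in $\PP(M')$. Hence $\PP(f)$ is not an isomorphism.

\paragraph{Isotony for regular spacetimes:}
Let $f:M\to M'$ be any morphism between regular spacetimes. In general $\Sol(f)$ is not surjective, even for $\rho=0$,
since solutions may be unbounded near the boundary of $M$. We therefore approximate. Fix a Cauchy surface $\Sigma$ of $M$
and an ordinary solution $\Phi_\ast$ on $M'$, and put $c_\ast=\data(\Phi_\ast|_M)$.
\sk

We first show that $\Phi\in\Sol(M)(t)$ extends to $M'$ if its data agree with $c_\ast$ outside a compact set
$K\subseteq\Sigma$. Write $\rho(u)-\rho(u')=(u-u')\,r(u,u')$ with $r$ smooth. Then $\Phi-\Phi_\ast$ solves a linear equation
with potential $r(\Phi,\Phi_\ast)\in R^M(t)$, so it vanishes outside $J_M(K)=J_{M'}(K)\cap M$. Hence $\Phi$ on $M$ and
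$\Phi_\ast$ on $M'\setminus J_{M'}(K)$ glue to a solution on the open set
\[
O:=M\cup\big(M'\setminus J_{M'}(K)\big)~.
\]
The complement of $O$ is the union of the closed sets $Z^\pm:=J^\pm_{M'}(K)\setminus M$. Since $M$ is causally convex
and contains $K$, these sets are disjoint and $J^\pm_{M'}(Z^\pm)=Z^\pm$. It follows that $O$ is causally convex.
An inextendible timelike curve which avoids $O$ would lie entirely in $Z^+$ or entirely in $Z^-$. This is impossible,
since there is a Cauchy surface disjoint from $J^+_{M'}(K)$ and one disjoint from $J^-_{M'}(K)$.
Thus $O\to M'$ is a Cauchy morphism. As $M'$ is regular, $\Sol(M')\to\Sol(O)$ is an isomorphism, and $\Phi$ extends.
\sk

Now suppose that $F\in\PP(M)(t)$ satisfies $\PP(f)F=0$. Let $t'=N'\times\ell W'\to t$, and let $\Phi\in\Sol(M)(t')$
be arbitrary, with data $c$. Choose a proper smooth function $\varrho:\Sigma\to[0,\infty)$ and
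$\beta\in C^\infty_{\mathrm{c}}(\bbR)$ with $\beta(0)=1$. The formula
\[
c_\lambda:=c_\ast+\beta(\lambda\varrho)\,(c-c_\ast)~,\qquad\lambda\in\bbR~,
\]
defines an element of $\DD(\bbR\times t')$. As $M$ is regular, it is the datum of some
$\widetilde\Phi\in\Sol(M)(\bbR\times t')$. For each $\lambda\neq0$ the solution $\widetilde\Phi_\lambda$ extends to $M'$
by the preceding argument. So $F(\widetilde\Phi)\in C^\infty(\bbR\times N')\otimes W'$ vanishes for $\lambda\neq0$. By continuity it
vanishes at $\lambda=0$, where it equals $F(\Phi)$. Therefore $F=0$, and $\PP(f)$ is a monomorphism.

\paragraph{A necessary condition for isotony:}
Suppose that $c_0\in C^\infty(\Sigma)^2$ is not in the closure of $S(M',\Sigma)$. Local Sobolev seminorms generate the
topology of $C^\infty(\Sigma)^2$, so there are $k$, $\chi$ and $\delta>0$ with $A_k\geq\delta$ on $S(M',\Sigma)$.
Take $\beta\in C^\infty_{\mathrm{c}}(-\delta,\delta)$ with $\beta(0)=1$. The observable $\beta(A_k)$ is non-zero on $\Omega(c_0)$.
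Its image in $\PP(M')$ vanishes on all generalized points, because $\beta$ vanishes near $[\delta,\infty)$.
So isotony fails for $\Omega(c_0)\to M'$.
\sk

Finally, if the time-slice axiom holds, we may apply it to the Cauchy morphisms $\Omega(c)\to M$ and conclude that
every $M$ is regular. Together with Theorems \ref{theo:Cauchy} and \ref{theo:functor}, this gives our main result.

\begin{theo}\label{theo:main}
Let $\rho$ be smooth and $m\geq1$. The following are equivalent:
\begin{itemize}
\item[(i)] The functor $\PP$ satisfies isotony, Einstein causality and the time-slice axiom.
\item[(ii)] The functor $\PP$ satisfies the time-slice axiom.
\item[(iii)] The Cauchy problem for \eqref{eqn:EOM} is well-posed in $\CC$ on every $M$ in $\Loc$.
\item[(iv)] The function $\rho$ is globally regular in dimension $m$.
\end{itemize}
More precisely, for a Cauchy morphism $f:M\to M'$, the morphism $\PP(f)$ is an isomorphism if and only if every ordinary
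solution on $M$ extends to $M'$. For any morphism $f$ between regular spacetimes, $\PP(f)$ is a monomorphism.
If $\PP$ satisfies isotony, then $S(M,\Sigma)$ is dense in $C^\infty(\Sigma)^2$ for all $M$ and $\Sigma$.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:examples}Polynomial and sine-Gordon interactions}
We now apply the criterion. A polynomial $\rho$ of degree $\nu\geq2$ is called \emph{defocusing} if $\nu$ is odd and the
leading coefficient is positive, i.e.\ if $V$ is bounded below.

\paragraph{Globally regular interactions:}
Affine functions $\rho$ are globally regular by (L1). In Appendix \ref{app:regularity} we prove global regularity for
defocusing polynomials with $(m-3)\,\nu\leq m+1$, and for $m\leq10$ when $\rho',\rho'',\dots$ are all bounded.

\paragraph{Stable blow-up:}
Let $\rho$ be a polynomial of degree $\nu\geq2$ which is not defocusing. We use the classical convexity method
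(cf.\ \cite{Levine}) on $M=\bbR\times\mathbb{T}^{m-1}$, with a flat torus of unit volume. Let
$\langle\,\cdot\,\rangle$ be the integral over the torus and let $\Phi$ be a solution on $M$.
\sk

If $\nu$ is even, then after possibly replacing $\Phi$ by $-\Phi$ we have $-\rho(u)\geq\delta u^2-C$ for some $\delta,C>0$.
So $y=\langle\Phi\rangle$ satisfies $\ddot y\geq\delta y^2-C$. If $\nu$ is odd, then the leading coefficient is negative
and $4V(u)-2u\rho(u)\geq\delta u^4-C$. If the conserved energy
$E=\langle\frac12\dot\Phi^2+\frac12|\nabla\Phi|^2+V(\Phi)\rangle$ is negative, then $y=\langle\Phi^2\rangle$ satisfies
\[
\ddot y=4\langle\dot\Phi^2\rangle-4E+\big\langle4V(\Phi)-2\Phi\rho(\Phi)\big\rangle\geq\delta y^2-C~.
\]
In both cases, $y(0)>\sqrt{2C/\delta}$ and $\dot y(0)>0$ imply that $y$ increases and $\ddot y\geq\delta y^2/2$, so that $y$ becomes
infinite in finite time. The conditions imposed on the data are open, and they hold for $\pi=1$ and a large constant $\phi$.
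Hence $S(M,\{0\}\times\mathbb{T}^{m-1})$ is not dense. Theorem \ref{theo:main} now yields

\begin{theo}\label{theo:examples}
The functor $\PP$ satisfies all three axioms in each of the following cases:
\begin{itemize}
\item[(a)] $\rho$ is affine and $m$ is arbitrary.
\item[(b)] All derivatives of $\rho$ of order at least $1$ are bounded, e.g.\ $\rho=\sin$, and $m\leq10$.
\item[(c)] $\rho$ is a defocusing polynomial of degree $\nu$, and either $m\leq3$, or $m=4$ and $\nu\leq5$, or $m=5$ and $\nu=3$.
\end{itemize}
If $\rho$ is a polynomial of degree at least $2$ which is not defocusing, then both isotony and the time-slice axiom fail
in every dimension. In particular, for polynomial $\rho$ and $m\leq3$, each of these two axioms holds if and only if $\rho$ is
affine or defocusing.
\end{theo}

Two recent preprints show that some restriction on $m$ is needed in (c). For $\rho(u)=u^\nu$ on Minkowski spacetime,
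Cadiot, Ionescu and Palasek \cite[Theorem 1.1]{CIP} construct smooth real data without a global solution when
$\nu=3$ and $m\geq10$, when $\nu=5$ and $m\geq8$, and when $\nu=7$ and $m\geq7$. Shao, Wei and Zhang \cite{SWZ} do so
for $m\geq5$ and all sufficiently large odd $\nu$. By Theorem \ref{theo:main}, their results imply that the time-slice axiom
fails in these cases. None of our theorems depends on these preprints.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:nogo}Obstruction to deformation quantization}
Let $\PP_\bbC$ be the complexification of $\PP(M)$. A \emph{star product modulo $\hbar^3$ in $\CC$} is a pair of
complex bilinear $\CC$-morphisms $C_1,C_2:\PP_\bbC\times\PP_\bbC\to\PP_\bbC$ such that
\[
F\star F'=FF'+\hbar\,C_1(F,F')+\hbar^2\,C_2(F,F')
\]
is associative modulo $\hbar^3$ and $C_1(F,F')-C_1(F',F)=\mathrm{i}\{F,F'\}$. We assume that such a pair exists, that
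$m\geq2$, and that there is an ordinary solution $\Phi_0$ on $M$, and we derive a contradiction. Rescaling $\hbar$, we may omit the
factor $\mathrm{i}$. The idea is that quadratic functions of a single mode tend to zero in $\PP(M)$ as the frequency
increases, while associativity forces a fixed quantum correction to the relation $q^2p^2=(qp)^2$.

\paragraph{Negligible and moderate sequences:}
Put $\mathcal{A}=\PP_\bbC(\{\ast\})$. Each $\Phi\in\Sol(M)(t)$ defines a linear map
$F\mapsto\big(F(\Phi),\data(v_F(\Phi))\big)$ from $\mathcal{A}$ to the Fr\'echet space $(R(t)\times\DD(t))\otimes\bbC$.
Composing these maps with continuous seminorms gives a family of seminorms on $\mathcal{A}$.
Call a sequence $(F_n)$ in $\mathcal{A}$ \emph{confined} if for each $\Phi$, locally in $N$, the data of all $v_{F_n}(\Phi)$ are
supported in one compact set. A confined sequence is \emph{moderate} if each seminorm of $F_n$ is polynomially
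bounded in $n$. It is \emph{negligible} if each seminorm decreases rapidly, i.e.\ faster than any power of $n$.
By \eqref{eqn:operations}, the product of a negligible and a moderate sequence is negligible.
\sk

Every bilinear $\CC$-morphism $\PP_\bbC\times\PP_\bbC\to\PP_\bbC$ preserves both classes. To see this, say that
$(F_n)$ \emph{lies on a curve} if there is an element of $\PP_\bbC(\bbR)$ whose value at $1/n$ is $F_n$. This
property is preserved by $\CC$-morphisms. A sequence on a curve is confined and bounded in every seminorm, as one sees
by pulling $\Phi$ back to $\bbR\times t$ and using compactness of $[0,1]$.
\sk

Conversely, a negligible sequence lies on a curve. Indeed, take $\beta\in C^\infty_{\mathrm{c}}(-1,1)$ with $\beta(0)=1$ and put
$\beta_n(\sigma)=\beta(2n^2(\sigma-1/n))$, so that $\beta_n(1/j)=\delta_{nj}$. For $\sigma\in R(t)$ and $\Phi\in\Sol(M)(t)$,
each seminorm of $\beta_n(\sigma)$ is polynomially bounded in $n$. Hence the series
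\[
\sum_n\beta_n(\sigma)\,F_n(\Phi)~,\qquad\sum_n\beta_n(\sigma)\,\data\big(v_{F_n}(\Phi)\big)
\]
converge, and the second sum lies in $\DD_{\mathrm{c}}(t)\otimes\bbC$. The sums are natural in $t$, since pullback along $t'\to t$ is continuous.
They satisfy \eqref{eqn:Ham} term by term, and so they define the required curve.
\sk

Thus $(F_n)$ is negligible if and only if $(n^kF_n)$ lies on a curve for every $k$. This proves the claim for negligible sequences.
A sequence is moderate if and only if $(\lambda_nF_n)$ is negligible for every rapidly decreasing sequence $\lambda_n>0$.
Writing $\lambda_n=\sqrt{\lambda_n}\sqrt{\lambda_n}$ proves the claim for moderate sequences.

\paragraph{High-frequency modes:}
Let $(\phi_0,\pi_0)=\data(\Phi_0)$. Since $\dim\Sigma\geq1$, we may choose a local coordinate $y$ on $\Sigma$ and a non-zero test
function $\chi$ supported in its domain. Let $e_n$ be the function $\chi\cos(ny)$, normalized in $L^2(\Sigma)$, and define observables
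\[
q_n:=\int_\Sigma e_n\,(\phi-\phi_0)~,\qquad p_n:=-\int_\Sigma e_n\,(\pi-\pi_0)~.
\]
Their Hamiltonian vector fields have data $(0,-e_n)$ and $(-e_n,0)$, and $\{q_n,p_n\}=1$. These data are polynomially
bounded in every seminorm, while $q_n(\Phi)$ and $p_n(\Phi)$ decrease rapidly in $R(t)$, by integration by parts.
So $(q_n)$ and $(p_n)$ are moderate and, by \eqref{eqn:operations}, \emph{every monomial of degree at least $2$ in $q_n,p_n$ is negligible}.
From now on we drop the index $n$. We write $\approx$ for equality of complex sequences up to a rapidly decreasing one.

\paragraph{Consequences of associativity:}
Let $\ev:\mathcal{A}\to\bbC$ be evaluation at $\Phi_0$ and $\mm=\ker(\ev)$, so that $q,p\in\mm$. Put $B_i=\ev\circ C_i$.
Then $B_i(a,b)\approx0$ whenever $a$ and $b$ are both negligible. Since $\{\mathcal{A},\mm^2\}\subseteq\mm$, we have
$B_1(a,b)=B_1(b,a)$ for $b\in\mm^2$. Associativity at order $\hbar$ reads
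\begin{equation}\label{eqn:ass1}
C_1(ab,c)+C_1(a,b)\,c=C_1(a,bc)+a\,C_1(b,c)~.
\end{equation}
We apply $\ev$ to this identity, to associativity at order $\hbar^2$, and to the order $\hbar^2$ of the identity
$[a\star b,c]=a\star[b,c]+[a,c]\star b$ for $\star$-commutators. The results are
\begin{align}
B_1(a,bc)&=\ev(c)\,B_1(a,b)+B_1(ab,c)&&(a\in\mm)~,\label{eqn:B1}\\
B_2(ab,c)-B_2(a,bc)&=B_1\big(a,C_1(b,c)\big)-B_1\big(C_1(a,b),c\big)&&(a,c\in\mm)~,\label{eqn:B2}\\
B_2(ab,c)-B_2(c,ab)&=B_1\big(a,\{b,c\}\big)+B_1\big(\{a,c\},b\big)&&(a,b\in\mm,\ c\in\mm^2)~.\label{eqn:B3}
\end{align}
Taking $b=c=1$ in \eqref{eqn:B1} gives $B_1(a,1)=0$ for $a\in\mm$. In \eqref{eqn:B3} take $a=b=q$ with $c=qp$ or $c=p^2$,
and $a=b=p$ with $c=qp$. Using also $B_1(q,p)-B_1(p,q)=1$, we obtain
\begin{equation}\label{eqn:linearterms}
B_1(q,q)\approx0~,\qquad B_1(p,p)\approx0~,\qquad B_1(q,p)\approx\tfrac12~.
\end{equation}

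Next we show that
\begin{equation}\label{eqn:crossterms}
B_1(f,u)\approx0\qquad\text{for every monomial $f$ in $q,p$ of degree $2$, $3$ or $4$ and every moderate $u$}~.
\end{equation}
We begin with $u=l\in\{q,p\}$ and $\deg f\in\{2,3\}$. If $f$ has degree $2$, use \eqref{eqn:B3} with $(a,b,c)=(f,l,qp)$.
Since $\{q,qp\}=q$ and $\{p,qp\}=-p$, the right-hand side is an odd multiple of $B_1(f,l)$, so $B_1(f,l)\approx0$.
If $f=f_1l'$ has degree $3$, with $l'\in\{q,p\}$, then $B_1(f,l)=B_1(f_1,l'l)\approx0$ by \eqref{eqn:B1}.
\sk

For general $u$ we may subtract $\ev(u)$ and assume $u\in\mm$. We use descending induction on the degree. If $f=f_1f_2$ with
$f_1,f_2$ of degree $2$, then $B_1(f,u)=B_1(f_1,f_2u)\approx0$. Now let $f$ have degree $3$ or $2$, and let $c\in\{q^2,p^2\}$.
Then $\{u,c\}=l\,u'$ with $l\in\{q,p\}$ and $u'$ moderate. As $fu$ and $c$ are negligible, \eqref{eqn:B3} and \eqref{eqn:B1} give
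\[
-B_1\big(\{f,c\},u\big)\approx B_1(f,l\,u')=\ev(u')\,B_1(f,l)+B_1(fl,u')\approx0~.
\]
Every monomial of the given degree is a constant multiple of some $\{f,c\}$. This proves \eqref{eqn:crossterms}.

\paragraph{The contradiction:}
Subtract \eqref{eqn:B2} for $(q,p,qp)$ from \eqref{eqn:B2} for $(q,q,p^2)$. The terms $B_2(q,qp^2)$ cancel.
Since $C_1(q,q)$ and $C_1(q,p)$ are moderate, \eqref{eqn:crossterms} gives
\[
B_2(q^2,p^2)-B_2(qp,qp)\approx B_1\big(q,\,C_1(q,p^2)-C_1(p,qp)\big)~.
\]
By \eqref{eqn:ass1} for $(q,p,p)$ and the identity $C_1(qp,p)-C_1(p,qp)=\{qp,p\}=p$, we have
\[
C_1(q,p^2)-C_1(p,qp)=p+p\,C_1(q,p)-q\,C_1(p,p)~.
\]
Using \eqref{eqn:B1}, \eqref{eqn:crossterms} and \eqref{eqn:linearterms}, we conclude that
\[
B_2(q^2,p^2)-B_2(qp,qp)\approx B_1(q,p)+B_1(q,p)^2-B_1(p,p)\,B_1(q,q)\approx\tfrac34~.
\]
But the left-hand side tends to zero, because $q^2$, $p^2$ and $qp$ are negligible. This contradiction proves

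\begin{theo}\label{theo:nogo}
Let $m\geq2$, let $\rho$ be smooth, and let $M$ be an object of $\Loc$ on which \eqref{eqn:EOM} has an ordinary solution.
Then $\PP(M)$ admits no star product modulo $\hbar^3$ in $\CC$. In particular, it has no formal deformation
quantization in $\CC$.
\end{theo}

The statement is sharp in three respects. Modulo $\hbar^2$ one can take $C_1=\frac{\mathrm{i}}{2}\{\,\cdot\,,\,\cdot\,\}$.
For $M=\bbR$ and $\rho=0$ there is the Moyal product. If there is no ordinary solution, then $\PP(M)=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:conclusion}Concluding remarks}
Theorem \ref{theo:main} turns the question whether $\PP$ is a locally covariant field theory into the ordinary
global regularity problem for \eqref{eqn:EOM}. We do not solve the latter for every $\rho$. For instance,
$\rho(u)=u^7$ for $m=4$ and $\rho=\sin$ for $m\geq11$ are, as far as we know, open even on Minkowski spacetime,
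see \cite{SWZ,Tao}.
\sk

We have also not characterized isotony on its own for general $\rho$. It follows from global regularity, and it implies that
the data which blow up have empty interior. Our results do not decide it for equations whose solutions blow up only for
non-generic data.
\sk

Theorem \ref{theo:nogo} applies to free fields as well. It does not conflict with the star products of \cite{Collini,HRV},
which use functionals subject to microlocal conditions. It shows that the existence of a Hamiltonian vector field is too weak
a condition on observables for the purpose of quantization in $\CC$.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{app:regularity}Global regularity on globally hyperbolic spacetimes}
We prove global regularity in cases (b) and (c) of Theorem \ref{theo:examples}. Global regularity in dimension $m+1$
implies it in dimension $m$, since by uniqueness $S^1$-invariant data on $M\times S^1$ have $S^1$-invariant solutions.
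With $d=m-1$, it therefore suffices to treat $d=9$ in case (b), and $d=2$, $(d,\nu)=(3,5)$ and $(d,\nu)=(4,3)$ in case (c).

\paragraph{The first singular point:}
Let $\Phi$ be the solution on $\Omega=\Omega(c)$, and suppose that $\Omega\neq M$. After reversing time if necessary, there is
$z'\in J^+(\Sigma)\setminus\Omega$. Let $z$ minimize a time function on the compact set $\Lambda(z')\setminus\Omega$.
Then $z\notin\Sigma$ and $\Lambda(z)\setminus\{z\}\subseteq\Omega$. In normal coordinates $(s,y)\in\bbR\times\bbR^d$ centered at $z$,
the set $\Lambda(z)\setminus\{z\}$ coincides near $z$ with the cone
\[
\mathcal{K}=\bigcup_{s_0\leq s<0}D_s~,\qquad D_s=\{s\}\times\{|y|\leq|s|\}~,
\]
where $|s_0|$ is small. On $\mathcal{K}$ the metric differs from the Minkowski metric by $O(s^2)$, and the Christoffel symbols are $O(|s|)$.
\sk

We obtain a contradiction as soon as \emph{all derivatives of $\Phi$ are bounded on $\mathcal{K}$}. Indeed, $\mathcal{K}$ is convex, so
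Whitney's extension theorem and a partition of unity then give $\Phi_0\in C^\infty(M)$ which equals $\Phi$ on
$\Lambda(z)\setminus\{z\}$ and on a neighborhood $U$ of $\Lambda(z)\cap\Sigma$ in $M$. The function $h=\square\Phi_0+\rho(\Phi_0)$
vanishes on the open set $U\cup(I^-(z)\cap I^+(\Sigma))$. Let $\vartheta_\lambda$ be the flow of a complete past-directed timelike
vector field. For small $\lambda>0$ it maps $\Lambda(z)$ into this open set, so $h\circ\vartheta_\lambda$ vanishes near $\Lambda(z)$.
Apply (S) at $\lambda=0$ with $G(\lambda,\,\cdot\,,u)=\rho(u)-h\circ\vartheta_\lambda$, with $L=\Lambda(z)$ and with the data of $\Phi_0$.
For small $\lambda>0$ this gives a solution of \eqref{eqn:EOM} near $\Lambda(z)$ with the correct data, contradicting $z\notin\Omega$.
It remains to prove the bounds.

\paragraph{Strichartz estimates:}
Extend the metric from a neighborhood of $\overline{\mathcal{K}}$ to a smooth metric on $\bbR^{1+d}$ which is uniformly close
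to the Minkowski metric and equals it outside a compact set. We write $L^aL^b$ for $L^a$ in time and $L^b$ in space.
For $d\geq3$, call $(a,b)$ \emph{admissible} if $2<a\leq\infty$, $2\leq b<\infty$ and $\frac2a+\frac{d-1}{b}\leq\frac{d-1}{2}$, and put
$\gamma=\frac d2-\frac db-\frac1a$. The energy and Strichartz estimates for smooth coefficients \cite{Kapitanski,MSS,Tataru} give
\begin{multline}\label{eqn:Strichartz}
\|w\|_{L^\infty H^\sigma}+\|\partial_sw\|_{L^\infty H^{\sigma-1}}+\|(1-\Delta)^{(\sigma-\gamma)/2}w\|_{L^aL^b}\\
\leq C\big(\|w(s_1)\|_{H^\sigma}+\|\partial_sw(s_1)\|_{H^{\sigma-1}}+\|\square w\|_{L^1H^{\sigma-1}}\big)
\end{multline}
for real $\sigma\geq1$, uniformly for time intervals $[s_1,s_2]\subseteq[s_0,1]$.

\paragraph{Interactions with bounded derivatives:}
Let $d=9$ and $f=\rho-\rho(0)$. On $\bbR^{1+9}$ solve $\square u+f(u)=-\rho(0)\chi$, where $\chi$ is a test function equal to $1$
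near $\overline{\mathcal{K}}$. As data at $s=s_0$ take test functions which agree with the data of $\Phi$ near $D_{s_0}$.
By local uniqueness, $u=\Phi$ on $\mathcal{K}$ for as long as $u$ exists. So it suffices to bound all Sobolev norms of
$(u,\partial_su)$ on the part of $[s_0,1]$ where $u$ exists, since $u$ is then smooth up to time $1$.
\sk

The energy estimate and Gr\"onwall's inequality give $u\in L^\infty H^1$. Hence $f(u)\in L^\infty H^1$, and so $u\in L^\infty H^2$.
Since $H^1(\bbR^9)\subseteq L^{18/7}$, the statement
\begin{equation}\label{eqn:induction}
u\in L^\infty H^k~,\qquad\nabla u\in L^kL^{2k}
\end{equation}
holds for $k=9/7$. We now use the composition estimate
\[
\|f(u)\|_{H^k}\leq C\big(\|u\|_{H^k}+\|\nabla u\|_{L^{2k}}^k\big)~,
\]
which holds for non-integer $k>1$ when $f(0)=0$ and $f',f'',\dots$ are bounded \cite{MS}, see also \cite{BM}.
By this estimate, \eqref{eqn:induction} implies $f(u)\in L^1H^k$, so \eqref{eqn:Strichartz} applies with $\sigma=k+1$.
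Put $l=k+\frac1{15}$ and $(a,b)=(\max(3,l),2l)$. This pair is admissible, as $\frac2a+\frac8b\leq\frac23+\frac{28}{9}<4$.
The inequality $\gamma\leq k$ is equivalent to
\[
l+\frac{9}{2l}+\frac1a\geq\frac92+\frac1{15}~.
\]
It holds because the left-hand side is at least $3\sqrt2+\frac13$ for $l\leq3$ and at least $\frac{29}{6}$ for $l\geq3$.
Thus \eqref{eqn:induction} holds with $l$ in place of $k$. None of the numbers $\frac97+\frac{j}{15}$ is an integer, so the
induction continues indefinitely. This settles case (b).

\paragraph{Energy estimates on the cone:}
Now let $\rho$ be a defocusing polynomial. Adding a constant to $V$, we may assume that $V(u)$ is comparable to $1+|u|^{\nu+1}$.
For $w$ smooth near $\mathcal{K}$, define a Lipschitz function on the fixed ball $\mathbb{B}=\{|y|\leq|s_0|\}$ by
$w^{[s]}(y):=w(\min(s,-|y|),y)$. It records $w$ on $D_s$ and on the mantle of the cone below $D_s$. Put
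\[
\|w\|_s:=\|w^{[s]}\|_{H^1(\mathbb{B})}+\|\partial_sw\|_{L^2(D_s)}~,\qquad
\NN_k(s):=\sum_{|\alpha|<k}\|\partial^\alpha\Phi\|_s~,
\]
where $\partial$ denotes spacetime derivatives. The mantle is null, so the energy flux through it is comparable to the integral
of the squared tangential derivatives. The energy inequality therefore reads
\begin{equation}\label{eqn:cone}
\|w\|_s\leq C\big(\|w\|_{s_1}+\|\square w\|_{L^1L^2}\big)~.
\end{equation}
Here and below, mixed norms are taken over the part of $\mathcal{K}$ between times $s_1$ and $s$, and $C$ is independent of
$s_0\leq s_1\leq s<0$. For admissible pairs with $\gamma=1$, the right-hand side also bounds $\|w\|_{L^aL^b}$. To see this,
extend $w^{[s_1]}$ from $\mathbb{B}$ to $H^1(\bbR^d)$, extend $\partial_sw|_{D_{s_1}}$ and $\square w$ by zero, and use
\eqref{eqn:Strichartz} and finite propagation speed.
\sk

Since $|\nabla w^{[s]}|\leq C|(\partial w)^{[s]}|$, repeated use of the Sobolev inequality on $\mathbb{B}$ gives
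\begin{equation}\label{eqn:Sobolev}
\|\partial^j\Phi\|_{L^b(D_s)}\leq C\,\NN_k(s)\qquad\text{for }j\leq k,\quad b<\infty,\quad\tfrac1b\geq\tfrac12-\tfrac{k-j}{d}~,
\end{equation}
and also for $b=\infty$ if $k-j>d/2$. So it suffices to bound every $\NN_k$. Differentiating \eqref{eqn:EOM} and using
\eqref{eqn:cone} and Gr\"onwall's inequality, we see that $\NN_{k+1}$ is bounded provided that
\begin{equation}\label{eqn:step}
\|\partial^\alpha\rho(\Phi)\|_{L^2(D_s)}\leq C\big(1+\NN_{k+1}(s)\big)\qquad\text{for }|\alpha|\leq k~.
\end{equation}

The tensor $T=\dd\Phi\otimes\dd\Phi-\big(\frac12\nabla^\mu\Phi\nabla_\mu\Phi-V(\Phi)\big)g$ is divergence-free.
Put $\varphi(y)=\Phi(-|y|,y)$. Contracting $T$ with $\partial_s$ and using Gr\"onwall's inequality gives
\begin{equation}\label{eqn:energy}
\sup_s\int_{D_s}\big(|\partial\Phi|^2+V(\Phi)\big)+\int_{\mathbb{B}}\big(|\nabla\varphi|^2+V(\varphi)\big)<\infty~.
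\end{equation}
Thus $\NN_1$ is bounded. If $d=2$, then $\Phi$ is bounded in every $L^b(D_s)$ with $b<\infty$, and
$\|\rho'(\Phi)\partial\Phi\|_{L^2}\leq\|\rho'(\Phi)\|_{L^4}\|\partial\Phi\|_{L^4}\leq C\NN_2$. So in this case $\NN_2$ is bounded.

\paragraph{The energy-critical cases:}
Let $(d,\nu)$ be $(3,5)$ or $(4,3)$, so that $\nu+1=\frac{2d}{d-2}$. We show that $\NN_2$ is bounded here too.
Following \cite{ShSt}, we first prove that
\begin{equation}\label{eqn:nonconcentration}
\int_{D_s}V(\Phi)\longrightarrow0\qquad\text{as }s\to0~.
\end{equation}
By \eqref{eqn:energy} and H\"older's inequality,
\begin{equation}\label{eqn:flux}
\int_{D_s}\Phi^2=O(s^2)~,\qquad\int_{|y|<|s|}\big(|\nabla\varphi|^2+s^{-2}\varphi^2\big)=o(1)~.
\end{equation}
Let $r=|y|$, $Z=s\partial_s+r\partial_r$ and $\kappa=\frac{d-1}{2}$, and consider the current
$\mathcal{J}=T(Z,\,\cdot\,)+\kappa\,\Phi\,\dd\Phi$. Since $\nabla Z=\mathrm{id}+O(s^2)$, we have
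\[
\nabla^\mu\mathcal{J}_\mu=(d+1)V(\Phi)-\kappa\,\Phi\rho(\Phi)+O(s^2)\big(|\partial\Phi|^2+V(\Phi)\big)~.
\]
The polynomial $(d+1)V(u)-\kappa u\rho(u)$ is bounded above, because $\frac{d+1}{\nu+1}-\kappa=-\frac1d$.
Integrate over the part of $\mathcal{K}$ between $s$ and $s'$, and let $s'\to0$. The volume integral is at most $C|s|^3$, and
the boundary term on $D_{s'}$ is $O(|s'|)$. By the Gauss lemma, the conormal $\dd s+\dd r$ of the mantle is dual to the null vector $Z/s$.
The flux density there is thus $s(\partial_r\varphi)^2-\kappa\varphi\,\partial_r\varphi$, and by \eqref{eqn:flux} its integral is $o(|s|)$.
On $D_s$ we may replace the metric by the Minkowski metric at the cost of $O(|s|^3)$. After division by $|s|$ we obtain
\begin{equation}\label{eqn:Morawetz}
\int_{D_s}\Big(\tfrac12(\partial_s\Phi)^2+\tfrac12|\nabla_y\Phi|^2+V(\Phi)
-\frac{1}{|s|}\,\partial_s\Phi\,\big(r\partial_r\Phi+\kappa\Phi\big)\Big)\leq o(1)~.
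\end{equation}
Integration by parts gives
\[
\frac{1}{s^2}\int_{D_s}\big(r\partial_r\Phi+\kappa\Phi\big)^2
=\int_{D_s}\frac{r^2(\partial_r\Phi)^2-\kappa(d-\kappa)\Phi^2}{s^2}+\frac{\kappa}{|s|}\int_{|y|=|s|}\varphi^2
\leq\int_{D_s}|\nabla_y\Phi|^2+o(1)~.
\]
In the last step we used \eqref{eqn:flux} and the rescaled trace inequality on the annulus $|s|/2<|y|<|s|$.
Applying $|\xi\eta|\leq\frac12\xi^2+\frac12\eta^2$ to the last term of \eqref{eqn:Morawetz} now proves \eqref{eqn:nonconcentration}.
\sk

Let $a=\nu-\frac12$ and choose $b$ such that $\gamma=1$. The pairs $(a,b)$, $(\nu,2\nu)$ and $(\infty,\nu+1)$ are all admissible with $\gamma=1$.
Put $X(s)=\|\Phi\|_{L^aL^b}$ and $\delta=\sup_{s\geq s_1}\|\Phi\|_{L^{\nu+1}(D_s)}$. H\"older's inequality gives
$\|\Phi\|_{L^\nu L^{2\nu}}^\nu\leq\delta^{1/2}X^a$. Hence the Strichartz version of \eqref{eqn:cone} yields
\[
X\leq C+C\,\delta^{1/2}X^a~.
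\]
The function $X$ is continuous with $X(s_1)=0$, and $\delta\to0$ as $s_1\to0$ by \eqref{eqn:nonconcentration}. For small $|s_1|$ it
follows that $X$ is bounded. Therefore $\Phi\in L^\nu L^{2\nu}(\mathcal{K})$.
Next put $Y(s)=\sup_{[s_1,s]}\NN_2+\|\partial\Phi\|_{L^\nu L^{2\nu}}$, which is finite for $s<0$. Applying both versions of
\eqref{eqn:cone} to $\partial\Phi$ gives
\[
Y\leq C\big(1+\NN_2(s_1)\big)+C\Big(|s_1|+\|\Phi\|^{\nu-1}_{L^\nu L^{2\nu}}\Big)\,Y~.
\]
For small $|s_1|$ the last term is at most $Y/2$. So $\NN_2$ is bounded.

\paragraph{Higher derivatives:}
If $d=4$, the bound on $\NN_2$ controls $\Phi$ in every $L^b$ with $b<\infty$ and $\partial\Phi$ in $L^4$. By \eqref{eqn:Sobolev},
\[
\|\partial^2\rho(\Phi)\|_{L^2}\leq\|\rho'(\Phi)\|_{L^4}\|\partial^2\Phi\|_{L^4}
+\|\rho''(\Phi)\|_{L^8}\|\partial\Phi\|_{L^4}\|\partial\Phi\|_{L^8}\leq C\NN_3~.
\]
So \eqref{eqn:step} holds for $k=2$, and $\NN_3$ is bounded. In all cases we have now bounded $\NN_k$ for some $k>d/2$.
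For any such $k$, \eqref{eqn:Sobolev} bounds $\Phi$ in $L^\infty$ and $\partial^j\Phi$ in $L^{2k/j}$ for $1\leq j\leq k$.
By the chain rule and H\"older's inequality, \eqref{eqn:step} holds, so $\NN_{k+1}$ is bounded. By induction all
derivatives of $\Phi$ are bounded on $\mathcal{K}$. This settles case (c).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
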